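\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\A}{\mathsf A}
\newcommand{\ee}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sL}{\mathcal L}
\newcommand{\sG}{\mathcal G}
\newcommand{\sB}{\mathcal B}
\newcommand{\sR}{\mathcal R}
\newcommand{\sD}{\mathcal D}
\newcommand{\sM}{\mathcal M}
\newcommand{\sT}{\mathcal T}
\newcommand{\inp}{\mathrm{in}}
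\newcommand{\out}{\mathrm{out}}

\begin{document}
\title{Sharp mean-field rates for deep neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A deep neural network trained by stochastic gradient descent in the mean-field scaling approaches a deterministic limit as its layers grow. This article determines the order of the error.

The hidden layers have arbitrary widths $N_1,\dots,N_L$, all layers may be trained, and weights and activations may be unbounded. For i.i.d.\ initial weights, smooth activations and step size $\eps$, the error in the loss is of order
\[
\sqrt\eps+N_1^{-1/2}+N_L^{-1/2}+\textstyle\sum_{1<\ell<L}N_\ell^{-1}
\]
and its bias is of order $\eps+\sum_\ell N_\ell^{-1}$, off an event of negligible probability. The constants are dimension-free. We also find the rates for correlated initializations and for every degree of smoothness between Lipschitz first and Lipschitz second derivatives. Each term is attained. With ReLU units there need not be a deterministic limit.

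These results sharpen the main theorem of Ara\'ujo, Oliveira and Yukimura and the later bounds of Nguyen and Pham.

\smallskip
\noindent{\bf Keywords:} deep neural networks; McKean--Vlasov process; strong and weak error.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Deep neural networks (DNNs) with wide layers can be studied through scaling limits. In the mean-field scaling each neuron averages its inputs, and training by stochastic gradient descent (SGD) converges to a deterministic evolution of McKean--Vlasov type. A result about that evolution applies to a finite network only up to the approximation error. Our goal is the exact order of this error, as a function of every width and of the step size.

Ara\'ujo, Oliveira and Yukimura \cite{AOY} bounded the error for networks with bounded units, equal widths and frozen outer layers. Nguyen and Pham \cite{NP} allowed unequal widths and trained outer layers, with a rate governed by the narrowest layer. We show that the layers play different roles. With i.i.d.\ initial weights and smooth activations, the first and last hidden layers cost $N_\ell^{-1/2}$, but a middle layer costs only $N_\ell^{-1}$. In the bias, every layer costs $N_\ell^{-1}$. Our hypotheses cover the usual networks with Gaussian weights, GELU or softplus units and square loss.

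Section \ref{sec:background} reviews earlier work. Sections \ref{sec:setup} and \ref{sec:picture} define the network and its limit. The theorems are stated in Section \ref{sec:results}, and their proofs are outlined in Section \ref{sec:overview} and given in Sections \ref{sec:apriori} to \ref{sec:lower}. Section \ref{sec:conclusion} lists what remains open.

\medskip
\noindent{\bf Notation:} $|\cdot|$ is the Euclidean or operator norm, $\dagger$ is transposition, and $\langle z\rangle=1+|z|$. We write $[a:b]$ for the integers from $a$ to $b$, and $\|Z\|_{L^q}=(\E|Z|^q)^{1/q}$. The letter $K$ denotes a constant that may change from line to line. It depends on the parameters $C,L,T$ below and on the exponents in the statement at hand, and never on widths, dimensions or the step size.

\section{Background and related work}\label{sec:background}

\subsection{McKean--Vlasov limits for deep networks}
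Mean-field limits were first obtained for one hidden layer, for instance in \cite{MMN,RV}, and dimension-free bounds for that case are in \cite{MMM}. Sirignano and Spiliopoulos \cite{SS} treated deep networks whose widths diverge one after another.

In \cite{AOY} there are $L\ge3$ hidden layers of width $N$, with independent initial weights. The activations are bounded and have bounded Lipschitz derivatives, and the first and last layers of weights are not trained. The main theorem says that after $k\le T/\eps$ steps the loss $\sL_N$ and its limit $\bar\sL$ satisfy
\begin{equation}\label{eq:AOY}
\E\,|\sL_N(\theta(k))-\bar\sL(k\eps)|\le K\big(\sqrt{d/N}+\eps+\sqrt{\eps d}\big),
\end{equation}
where $d$ is the largest dimension of a neuron. The authors ask whether the frozen layers, the dependence on $d$, and the boundedness and smoothness conditions can be removed.

\subsection{Later work}
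The closest results are due to Nguyen and Pham. Their neuronal embedding \cite{NP} handles trained outer layers and correlated initial weights. It gives dimension-free bounds of order $N_{\min}^{-c}+\eps^c$, with an exponent $c<1/2$, up to a logarithm of the largest width. In \cite{PN} they prove a second-order expansion and a central limit theorem for gradient flow with equal widths. In that setting their work gives the rate $N^{-1/2}$ and an expansion with remainder $O(1/N)$. Both papers allow unbounded weights but need bounded activations and a bounded derivative of the loss. Fang, Lee, Yang and Zhang \cite{FLYZ} develop a related limit in terms of features.

\subsection{Our contribution}
We give upper bounds for the error and for its bias under SGD, with no relation imposed among the widths and the step size, and we prove matching lower bounds. The upper bounds have no logarithmic factors and allow activations of linear growth. To our knowledge, the faster rate for middle layers, the bias bound for deep networks under SGD, and the lower bounds are new.

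\subsection{Additional background}
Our description of the limit is the neuronal embedding of \cite{NP}, with edge variables added as in the representation of exchangeable arrays \cite{Aldous}. Such arrays also appear in recent work on particle systems with evolving weights \cite{FZ}. The comparison with ideal particles is the classical coupling of \cite{Sznitman}, used for DNNs in \cite{AOY,NP}. A bias of order $1/N$ is known for shallow networks \cite{RV} and for McKean--Vlasov diffusions \cite{BJ,CST}. We also use Hoeffding's projections \cite{Hoeffding} and the resampling argument of Efron and Stein \cite{ES}. Rates for residual networks, where the depth also diverges, are studied in \cite{CCM}.

\section{Setup for rigorous results}\label{sec:setup}

\subsection{The network and its loss}
Fix $L\ge1$ and widths $N_1,\dots,N_L\geq1$, and put $N_0=N_{L+1}=1$. Layer $\ell$ is a set $V_\ell$ of $N_\ell$ neurons, with $V_0=\{\inp\}$ and $V_{L+1}=\{\out\}$. Each edge $e=(u,v)\in E_\ell=V_\ell\times V_{\ell+1}$ carries a weight $\theta_e\in\R^{D_\ell}$. A data point $\zeta=(x,y)$ has law $P$. Given $\zeta$, the neurons compute
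\begin{equation}\label{eq:forward}
z_v=\frac1{N_\ell}\sum_{u\in V_\ell}\sigma^{(\ell)}(z_u,\theta_{uv})\in\R^{d_{\ell+1}},\qquad v\in V_{\ell+1},\quad \ell\in[0:L].
\end{equation}
We treat the input $x$ as a parameter of the first activation. Thus $z_\inp=0$, and $\sigma^{(0)}(z,\theta)$ stands for a function of $(x,\theta)$ that does not depend on $z$. The loss is
\[
\sL_N(\theta)=\int\Lambda(z_\out,\zeta)\,P(d\zeta).
\]
The choice $\Lambda=\frac12|y-\sigma^{(L+1)}(z)|^2$ gives the model of \cite{AOY}.

\subsection{Backpropagation}
Put $p_\out=\nabla\Lambda(z_\out,\zeta)$ and, for $e=(u,v)\in E_\ell$,
\begin{equation}\label{eq:edgemaps}
\Sigma_e=\sigma^{(\ell)}(z_u,\theta_e),\qquad
\Pi_e=D_z\sigma^{(\ell)}(z_u,\theta_e)^\dagger p_v,\qquad
g_e=D_\theta\sigma^{(\ell)}(z_u,\theta_e)^\dagger p_v,
\end{equation}
where $p_u$ is the average of $\Pi_e$ over the edges leaving $u$. By the chain rule, $g_e=g_e(\theta,\zeta)$ is $N_\ell N_{\ell+1}$ times the gradient of $\Lambda(z_\out,\zeta)$ in $\theta_e$. We write $G_e(\theta)=\int g_e(\theta,\zeta)P(d\zeta)$.

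\subsection{Training}
Let $\zeta_1,\zeta_2,\dots$ be i.i.d.\ with law $P$, and let $0<\eps\le1$. Each layer has a schedule $\alpha_\ell\ge0$, which may vanish. SGD is the recursion
\begin{equation}\label{eq:SGD}
\theta_e(k+1)=\theta_e(k)-\eps\,\alpha_\ell(k\eps)\,g_e(\theta(k),\zeta_{k+1}),\qquad e\in E_\ell .
\end{equation}
We fix $T>0$ and run $n=\lfloor T/\eps\rfloor$ steps. The symbol $\alpha$ denotes multiplication by $\alpha_\ell$ on $E_\ell$.

\section{Mean-field picture for the weights}\label{sec:picture}

\subsection{Labels}
Each hidden neuron $v\in V_\ell$ receives a random label $\xi_v$, drawn from a probability space $\Omega_\ell$. Each edge $e$ between two hidden layers receives a label $\xi_e$, uniform on $[0,1]$. The labels of the remaining neurons and edges are constant. Labels and data are all independent. For $e=(u,v)\in E_\ell$ we set
\[
\xi_{[e]}=(\xi_u,\xi_v,\xi_e),\qquad \theta_e(0)=\vartheta_\ell(\xi_{[e]}),
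\]
with $\vartheta_\ell$ a measurable function. Let $S$ be a set with $\{1,L\}\subset S\subset[1:L]$ such that $\Omega_\ell$ is a single point for $\ell\notin S$. Independent weights with one law per layer correspond to $S=\{1,L\}$: the labels in layers $1$ and $L$ are the outer weights, and inner weights depend only on $\xi_e$.

\subsection{Networks on probability spaces}
One definition covers both the DNN and its limit.

\begin{definition}[Network]
A network consists of probability spaces $V_0,\dots,V_{L+1}$ and $W_0,\dots,W_L$, and of initial weights $\theta^0:E_\ell\to\R^{D_\ell}$ on the products $E_\ell=V_\ell\times V_{\ell+1}\times W_\ell$. The spaces $V_0,V_{L+1},W_0,W_L$ are single points. An edge $e=(u,v,\omega)$ leaves $u$ and enters $v$. We write $\A_v^-$ and $\A_v^+$ for the averages over the edges entering and leaving $v$.
\end{definition}

On any network, weights $\theta$ and a data point determine $z,p,g$ through \eqref{eq:edgemaps} and
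\begin{equation}\label{eq:network}
z_\inp=0,\qquad z_v=\A_v^-\Sigma,\qquad p_\out=\nabla\Lambda(z_\out,\zeta),\qquad p_u=\A_u^+\Pi .
\end{equation}
The loss $\sL$ and the mean gradient $G$ are defined as before. We denote by $V$ and $E$ the disjoint unions of the layers, each layer having mass one, and by $\|\cdot\|$ and $(\cdot,\cdot)$ the norm and inner product of $L^2(E)$. Statements about neurons and edges are meant almost everywhere.

The DNN is the \emph{finite network}, with uniform $V_\ell$ and trivial $W_\ell$. The \emph{label network} has $V_\ell=\Omega_\ell$, inner spaces $W_\ell=[0,1]$ and $\theta^0=\vartheta_\ell$.

\subsection{The limiting evolution}

\begin{definition}[McKean--Vlasov problem]
A solution is a jointly measurable family of weights $\bar\theta(t)$ on the label network with $\sup_{t\le T}\|\bar\theta(t)-\theta^0\|<\infty$ and
\begin{equation}\label{eq:MV}
\bar\theta(t)=\theta^0-\int_0^t\alpha(t')\,G(\bar\theta(t'))\,dt',\qquad t\in[0,T].
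\end{equation}
Its loss and output are $\bar\sL(t)$ and $\bar z_\out(t,\zeta)$. The \emph{ideal particle} of an edge $e$ of the DNN is the value $\bar\theta_e(t)$ of $\bar\theta(t)$ at $\xi_{[e]}$.
\end{definition}

\begin{remark}[Paths of weights]
For independent weights and $\alpha_0=\alpha_L=0$, the ideal particles along an input-to-output path follow the McKean--Vlasov process of \cite{AOY}. Two formulas there must be read as \eqref{eq:SGD} and \eqref{eq:network} dictate. The update has the sign of descent, and the backward step from layer $L$ to layer $L-1$ averages jointly over the last two weights, which are dependent.
\end{remark}

\section{Statement of rigorous results}\label{sec:results}

\subsection{Technical assumptions}
Fix $C\ge1$, $\gamma\in[0,1]$ and $\kappa_0,\dots,\kappa_L\in\{0,1\}$. For a weight in layer $\ell$, put $[\theta]=1+\kappa_\ell|\theta|$.

\begin{assumption}[Initialization]\label{as:init}
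$\E\exp(\kappa_\ell|\theta_e(0)|^2/C)\le C$ for $e\in E_\ell$.
\end{assumption}

\begin{assumption}[Activations and loss]\label{as:act}
Each $\alpha_\ell$ is $C$-Lipschitz with values in $[0,C]$. The functions $\sigma=\sigma^{(\ell)}$ and $\Lambda$ are measurable in the data point and $C^1$ in $(z,\theta)$. Uniformly in the data point:
\begin{enumerate}
\item $|\sigma|\le C[\theta]\langle z\rangle$, \ $|D_z\sigma|\le C[\theta]$ \ and \ $|D_\theta\sigma|\le C\langle z\rangle$;
\item $D_z\sigma$ is $C[\theta]$-Lipschitz in $z$ and $C$-Lipschitz in $\theta$, and $D_\theta\sigma$ is $C$-Lipschitz;
\item $0\le\Lambda\le C\langle z\rangle^2$, \ $|\nabla\Lambda|\le C\langle z\rangle$, and $\nabla\Lambda$ is $C$-Lipschitz;
\item if $\gamma>0$, both functions are $C^2$, $D^2\Lambda$ is $\gamma$-H\"older with constant $C$, and
\[
|D^2\sigma(z,\theta)-D^2\sigma(z',\theta')|\le C([\theta]+[\theta'])\,|(z,\theta)-(z',\theta')|^\gamma .
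\]
\end{enumerate}
\end{assumption}

We speak of the \emph{bounded case} when all $\kappa_\ell=0$ and $|\sigma^{(\ell)}|,|D\sigma^{(\ell)}|\le C$. Assumption \ref{as:init} is then empty. After enlarging $C$, the hypotheses of \cite{AOY} fall in the bounded case with $\gamma=0$.

\begin{remark}[The usual networks]
Let $\sigma^{(0)}=\theta\cdot x$ with $|x|\le C$, and $\sigma^{(\ell)}(z,(w,b))=w\phi(z)+b$ for $\ell\ge1$. If $b_{uv}(0)$ depends only on $\xi_v$, then $b_{uv}(k)$ never depends on $u$, so it is an ordinary trained bias. The assumptions hold with $\kappa_\ell=1$ and $\gamma=1$ when the weights are Gaussian, $\phi$ has three bounded derivatives, and the loss is logistic or is the square loss with bounded targets. This includes tanh, softplus, GELU and SiLU.
\end{remark}

\subsection{Main theorems}
The first three theorems are under Assumptions \ref{as:init} and \ref{as:act}.

\begin{theorem}[Existence and uniqueness; proof in Section \ref{sec:existence}]\label{thm:existence}
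For every $T>0$ the McKean--Vlasov problem has exactly one solution.
\end{theorem}

The rates are
\begin{gather*}
\sR=\sqrt\eps+\sum_{\ell\in S}N_\ell^{-1/2}+\sum_{\ell\in[1:L]\setminus S}N_\ell^{-(1+\gamma)/2},\\
\sB=\eps^{(1+\gamma)/2}+\sum_{\ell=1}^LN_\ell^{-(1+\gamma)/2},\qquad\qquad
\beta=\eps+\sum_{\ell=1}^L\frac1{N_\ell}.
\end{gather*}
Note that $\beta\le\sB\le\sR\le K\sqrt\beta$ and $\beta^{(1+\gamma)/2}\le\sB$.

\begin{theorem}[Error and bias; proof in Section \ref{sec:fluct}]\label{thm:main}
There is an event $\sG$ such that, for every $q\ge2$, we have $\Prb(\sG^c)\le K\beta^q$ and
\begin{align}
\Big\|\one_\sG\max_{k\le n}\big|\sL_N(\theta(k))-\bar\sL(k\eps)\big|\Big\|_{L^q}&\le K\,\sR,\label{eq:strong}\\
\max_{k\le n}\Big|\E\big[\one_\sG\big(\sL_N(\theta(k))-\bar\sL(k\eps)\big)\big]\Big|&\le K\,\sB.\label{eq:weak}
\end{align}
Here $K$ depends only on $C,L,T,q$. For each fixed $k\le n$ and $\zeta$, the same bounds hold for $z_\out(\theta(k),\zeta)-\bar z_\out(k\eps,\zeta)$. In the bounded case the factor $\one_\sG$ can be deleted.
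\end{theorem}

\begin{theorem}[Ideal particles; proof in Section \ref{sec:ideal}]\label{thm:micro}
With the same event $\sG$, every edge $e$ satisfies
\[
\Big\|\one_\sG\max_{k\le n}|\theta_e(k)-\bar\theta_e(k\eps)|\Big\|_{L^q}\le K\sqrt\beta .
\]
In the bounded case the factor $\one_\sG$ can be deleted.
\end{theorem}

None of the three rates can be improved.

\begin{theorem}[Optimality; proof in Section \ref{sec:lower}]\label{thm:lower}
Let $T=1$. There are an absolute constant $C$ and $c=c(L)>0$ with the following property. For all $\gamma$, $S$, $N_1,\dots,N_L$ and $\eps\le1/100$, each of the inequalities
\begin{gather*}
\E|\sL_N(\theta(n))-\bar\sL(n\eps)|\ge c\,\sR,\qquad
|\E\sL_N(\theta(n))-\bar\sL(n\eps)|\ge c\,\sB,\\
\max_e\E|\theta_e(n)-\bar\theta_e(n\eps)|\ge c\sqrt\beta
\end{gather*}
holds for some instance of the bounded case.
\end{theorem}

One might still hope to drop the Lipschitz condition on the derivative, or to make $K$ independent of $T$. Neither is possible in general.

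\begin{proposition}[ReLU and long times; proof in Section \ref{sec:lower}]\label{prop:relu}
Let $L\ge2$ and $0\le\delta\le1$. There is a model with i.i.d.\ initial weights and square loss, whose only nonlinear activation is $\phi(z)=\max(z,0)^{1+\delta}$, with the following property. Let $N_1\ge5$ be odd and $\eps=1/N_1$. Let $T=8/(1-\delta)$ if $\delta<1$, and $T=3\log N_1$ if $\delta=1$. Then $\sL_N(\theta(n))=1/2$ with probability $1/2$, and $\sL_N(\theta(n))\le9/32$ otherwise. For $\delta=1$ the model can be taken in the bounded case, with $\gamma=0$ and an absolute constant $C$.
\end{proposition}

\subsection{Comparison with earlier bounds}
Under the hypotheses of \cite{AOY} alone, Theorem \ref{thm:main} replaces \eqref{eq:AOY} by
\[
\E\max_{k\le n}|\sL_N(\theta(k))-\bar\sL(k\eps)|\le K\big(N^{-1/2}+\sqrt\eps\big),
\]
whether or not the outer layers are trained. With $\gamma=1$ and $S=\{1,L\}$ it gives the rates in the abstract. Accuracy $\delta$ then needs widths of order $\delta^{-2}$ in layers $1$ and $L$, but only $\delta^{-1}$ in the others. For $L\ge3$ this means $O(\delta^{-3})$ weights, whereas a bound in terms of $N_{\min}^{-1/2}$ asks for $\delta^{-4}$.

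The framework of \cite{NP} is broader than ours in one respect: its update rule need not be a gradient. We use the gradient structure to control unbounded activations.

\section{Proof overview}\label{sec:overview}

\subsection{Stability}
All comparisons rest on one Gr\"onwall inequality for networks (Lemma \ref{lem:gronwall}). Unbounded weights make the Lipschitz constants unbounded. However, an error at a neuron feeds back into itself at a rate that is only linear in the size of the adjacent weights, and these sizes have all exponential moments. So no truncation of individual weights is needed, and no logarithm is lost. The decrease of the loss keeps the average size of the weights bounded.

\subsection{Bias and fluctuations}
Coupling with ideal particles gives errors of order $\sqrt\beta$. We then take the conditional mean of each error given the local labels. These means nearly solve a closed linear system on the label network. What prevents exact closure is the effect of a neighbor's label on a neuron, and Bessel's inequality shows that this effect is $O(\beta)$. The Gr\"onwall inequality then bounds the bias by $K\sB$.

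Finally, resampling one label moves the loss by about the fraction of edges that the label touches. That fraction is of order $1/N_\ell$ for a neuron and is $1/(N_\ell N_{\ell+1})$ for an edge. Hence a layer without neuron labels adds no fluctuation of order $N_\ell^{-1/2}$.

We use one standard tool. If $X_1,X_2,\dots$ are martingale differences in a Hilbert space and $q\ge2$, then
\begin{equation}\label{eq:burk}
\Big\|\max_m\Big|\sum_{j\le m}X_j\Big|\Big\|_{L^q}\le c_q\Big(\sum_j\|X_j\|_{L^q}^2\Big)^{1/2},
\end{equation}
where $c_q$ depends only on $q$. This is Burkholder's inequality \cite{Burk} combined with those of Doob and Minkowski. Let $F$ be a function of independent variables indexed by $\iota$, and let $F^\iota$ be its value when variable $\iota$ is resampled. Applying \eqref{eq:burk} to the Doob martingale of $F$ gives
\begin{equation}\label{eq:ES}
\|F-\E F\|_{L^q}\le c_q\Big(\sum_\iota\|F-F^\iota\|_{L^q}^2\Big)^{1/2}.
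\end{equation}

\section{Estimates valid on every network}\label{sec:apriori}

\subsection{Sizes and a priori bounds}
Fix a network. A \emph{size} is a function $s$ on $E$ with $s_e\ge[\theta^0_e]$. Let $\A_v=\A_v^-+\A_v^+$, omitting the missing term at the input and the output. Define
\[
r_v=\log\A_v\ee^{s}\ge1,\qquad \tau_e=s_e+r_ur_v,\qquad\Gamma=\int_E\exp(s^{3/2}).
\]
In this section we assume $\Gamma\le R$. Constants may depend on $R$ and on the parameter $M$ below. For $m,\lambda\ge1$, Jensen's inequality gives
\begin{equation}\label{eq:sizes}
\A_vs^m\le Kr_v^m,\qquad \ee^{\lambda r_v}\le2^\lambda\A_v\ee^{\lambda s},\qquad\text{and hence}\quad\int_V\ee^{\lambda r}\le K.
\end{equation}
(For the first bound, use the concavity of $(\log t)^m$ on $t\ge\ee^m$.) The weighted norms of a function $h$ on $V$ or on $E$ are
\[
\|h\|_{q,\nu}=\|\ee^{\nu r}h\|_{L^q(V)},\qquad\|h\|_{q,\nu}=\|\ee^{\nu(r_u+r_v)}h\|_{L^q(E)}.
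\]
For a function defined on both $V$ and $E$, we add the two norms.

We write $\eta=\theta-\theta^0$ for the displacement, and call it \emph{$M$-tame} if $|\eta_e|\le Mr_ur_v$ on $E$. The \emph{Euler scheme} is \eqref{eq:SGD} with $G$ in place of $g$.

\begin{lemma}[A priori bounds]\label{lem:apriori}
(a) If $\eta$ is $M$-tame, then for every data point
\begin{equation}\label{eq:tame}
[\theta_e]\le K\tau_e,\qquad\langle z_v\rangle+|p_v|\le Kr_v,\qquad|g_e|\le Kr_ur_v .
\end{equation}
(b) Suppose that SGD or the Euler scheme has $\|\eta(j)\|\le R$ for all $j<k$, where $k\le n$. Then $\eta(0),\dots,\eta(k)$ are $K$-tame. A solution of \eqref{eq:MV} with $\sup_t\|\eta(t)\|\le R$ is also $K$-tame.
\end{lemma}

\begin{proof}
Suppose $\|\eta\|\le K$, and put $\rho_v=r_v+(\A_v|\eta|^2)^{1/2}$. Then $\|\rho\|_{L^2(V)}\le K$ and $\A_v[\theta]^2\le K\rho_v^2$. For $u\in V_\ell$ and $v\in V_{\ell+1}$, Cauchy--Schwarz gives
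\[
|z_v|\le K\rho_v\|\langle z\rangle\|_{L^2(V_\ell)},\qquad|p_u|\le K\rho_u\|p\|_{L^2(V_{\ell+1})}.
\]
Induct forwards on the layers. Since $V_{L+1}$ is a point, we get $|p_\out|\le K$ and can induct backwards. Thus $\langle z_v\rangle+|p_v|\le K\rho_v$ and $|g_e|\le K\rho_u\rho_v$.

In (a) we have $\|\eta\|\le K$ and $\rho\le Kr$, so \eqref{eq:tame} follows. In (b), Minkowski's inequality gives $\rho_v(j+1)\le(1+K\eps)\rho_v(j)$ for $j<k$. So $\rho_v(j)\le Kr_v$, and summing the increments of $\eta_e$ proves tameness. In continuous time we have $\rho_v(t)\le r_v+K\int_0^t\rho_v$, with an integral that is finite for almost every $v$, and Gr\"onwall's lemma applies.
\end{proof}

\subsection{Stability}

\begin{lemma}[Edge estimates]\label{lem:lip}
Let $(z,\theta,p)$ and $(z',\theta',p')$ satisfy the first two bounds in \eqref{eq:tame}; they need not satisfy \eqref{eq:network}. Put $a=|z-z'|$ and $b=|p-p'|$, and let $d_e\ge\min(|\theta_e-\theta_e'|,\tau_e)$. Then
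\begin{align*}
|\Sigma_e-\Sigma_e'|&\le K(\tau_ea_u+r_ud_e),\\
|\Pi_e-\Pi'_e|&\le K(\tau_eb_v+r_v\tau_ea_u+r_vd_e),\\
|g_e-g'_e|&\le K(r_ub_v+r_va_u+r_vd_e).
\end{align*}
\end{lemma}

\begin{proof}
Change one argument at a time and use Assumption \ref{as:act}(1)--(2). When changing $\theta$, use the Lipschitz bound if $|\theta_e-\theta'_e|\le\tau_e$. Otherwise bound the two values separately by (1), noting that $r_u\le\tau_e$.
\end{proof}

By \eqref{eq:sizes}, $\A_u^+\{r_v\tau_e\}\le Kr_u$. Averaging the first two estimates, and integrating the third in time, therefore leads to systems of the form
\begin{align}
a_v&\le K\A_v^-\{\tau_ea_u+r_ud_e\}+f_v,\qquad a_\inp=0,\label{eq:F}\\
b_u&\le K\A_u^+\{\tau_eb_v+r_vd_e\}+Kr_ua_u+f_u,\label{eq:B}\\
d_e(t)&\le K\int_0^t(r_ub_v+r_va_u+r_vd_e)\,dt'+f_e(t).\label{eq:D}
\end{align}
For $u=\out$ the average in \eqref{eq:B} is absent. The coefficients do not depend on the data point, so \eqref{eq:F} and \eqref{eq:B} may be integrated over $\zeta$.

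\begin{lemma}[Gr\"onwall inequality on a network; proof in Appendix \ref{app}]\label{lem:gronwall}
Let $a,b,d,f$ be nonnegative and measurable. Suppose that every $L^q$ norm of $a,b,d$ is finite and bounded in time. For all $q\ge1$ and $\nu\ge0$ there is $\nu'\le K$ such that the following hold.

(a) If \eqref{eq:F} and \eqref{eq:B} hold, then $\|a+b\|_{q,\nu}\le K(\|d\|_{q,\nu'}+\|f\|_{q,\nu'})$.

(b) If \eqref{eq:F}--\eqref{eq:D} hold at all times up to $t\le T$, then
\[
\|a(t)+b(t)\|_{q,\nu}+\|d(t)\|_{q,\nu}\le K\Big(\|f(t)\|_{q,\nu'}+\int_0^t\|f(t')\|_{q,\nu'}\,dt'\Big).
\]
\end{lemma}

Part (a) and Lemma \ref{lem:lip} have the following consequence. Let $\theta,\theta'$ be $M$-tame displacements of two initial conditions with a common size, and let $d$ be as in Lemma \ref{lem:lip}. Then, for every $\zeta$ and a suitable $\nu'$,
\begin{equation}\label{eq:static}
\|z-z'\|_{q,\nu}+\|p-p'\|_{q,\nu}+\|g-g'\|_{q,\nu}\le K\|d\|_{q,\nu'}.
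\end{equation}
In particular $|z_\out-z'_\out|+|\sL(\theta)-\sL(\theta')|\le K\|d\|_{1,\nu'}$.

\subsection{The loss controls the displacement}

\begin{lemma}[Taylor expansion of the loss]\label{lem:taylor}
If $\eta$ and $h$ are $M$-tame and $0\le t\le1$, then $|\sL(\theta+th)-\sL(\theta)-t(G(\theta),h)|\le Kt^2$.
\end{lemma}

\begin{proof}
Fix $\zeta$ and let $\delta z$ be the change in $z$. By \eqref{eq:static}, $\|\delta z\|_{4,0}\le Kt$. The change in $\Sigma_e$ is $D_z\sigma\,\delta z_u+tD_\theta\sigma\,h_e$, up to an error of at most $K\tau_e(|\delta z_u|+t|h_e|)^2$. Take the inner product with $p_v$ and integrate over $E_\ell$. By \eqref{eq:network} and H\"older's inequality,
\[
\int_{V_{\ell+1}}p\cdot\delta z=\int_{V_\ell}p\cdot\delta z+t\int_{E_\ell}g\cdot h+O(t^2).
\]
Summing over $\ell$ gives $p_\out\cdot\delta z_\out=t(g,h)+O(t^2)$. The left side is the change in $\Lambda$, up to $O(t^2)$. Now integrate over $\zeta$.
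\end{proof}

\begin{lemma}[Energy bound]\label{lem:energy}
There are $R_1\ge1$ and $\eps_0>0$, depending only on $R,C,L,T$, such that the following hold for $\eps\le\eps_0$. The Euler scheme satisfies $\max_{k\le n}\|\eta(k)\|\le R_1$. SGD satisfies the same bound with probability at least $1-K\eps^q$, for every $q$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:apriori}(a), $\sL(\theta^0)\le K_0$ for some $K_0=K_0(R,C,L)$. Put $R_1=\sqrt{CT(K_0+2)}+1$. Let $k_*$ be the first $k$ with $\|\eta(k)\|>R_1$, or $n$ if there is no such $k\le n$. The iterates up to $k_*$ are $K$-tame. Write $\alpha_j=\alpha(j\eps)$, $G_j=G(\theta(j))$, $g_j=g(\theta(j),\zeta_{j+1})$ and
\[
\sD(j)=(G_j,\alpha_jG_j),\qquad
\sM_k=\eps\!\!\sum_{j<k\wedge k_*}\!\!(G_j,\alpha_j(g_j-G_j)),\qquad
\sM'_k=\eps\!\!\sum_{j<k\wedge k_*}\!\!\alpha_j(g_j-G_j).
\]
For $k\le k_*$, Lemma \ref{lem:taylor} gives
\begin{equation}\label{eq:energy}
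\Big|\sL(\theta(k))-\sL(\theta^0)+\eps\sum_{j<k}\sD(j)+\sM_k\Big|\le K\eps .
\end{equation}
Choose $\eps_0$ so that the right side is at most $1$. Since $\sL\ge0$ and $\|\alpha_jG_j\|^2\le C\sD(j)$, Cauchy--Schwarz yields
\[
\|\eta(k)\|\le\sqrt{CT}\,(K_0+1+|\sM_k|)^{1/2}+\|\sM'_k\|,\qquad k\le k_*.
\]
So the bound $R_1$ is never exceeded if $|\sM_k|$ and $\|\sM'_k\|$ stay below $1$. For the Euler scheme both terms are absent. For SGD they are martingales with increments bounded by $K\eps$. By \eqref{eq:burk}, their maxima have $L^{2q}$ norm at most $K\sqrt\eps$, and Markov's inequality finishes the proof.
\end{proof}

\section{Existence and uniqueness for the McKean--Vlasov problem}\label{sec:existence}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Give the label network the size $[\theta^0]$. By Assumption \ref{as:init}, $\Gamma\le K$. For $\eps\le\eps_0$, let $\tilde\theta(k)$ be the Euler scheme, and put $\theta^\eps(t)=\tilde\theta(\lfloor t/\eps\rfloor)$. Its displacement is $K$-tame by Lemmas \ref{lem:energy} and \ref{lem:apriori}. Since $\alpha$ is Lipschitz, $\theta^\eps$ solves \eqref{eq:MV} up to an error of at most $K\eps r_ur_v$.

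Compare $\theta^\eps$ with $\theta^{\eps'}$. Let $d$ be the absolute difference of the weights, and let $a,b$ be the absolute differences of $z,p$, integrated against $P$. Then \eqref{eq:F}--\eqref{eq:D} hold with $f_v=0$ and $f_e=K(\eps+\eps')r_ur_v$. Hence
\begin{equation}\label{eq:cauchy}
\sup_{t\le T}\|\theta^\eps(t)-\theta^{\eps'}(t)\|_{q,\nu}\le K(\eps+\eps').
\end{equation}
By \eqref{eq:static}, $G(\theta^\eps)$ converges in $L^2([0,T]\times E)$ to some $G^*$ with $|G^*_e|\le Kr_ur_v$. Put $\bar\theta(t)=\theta^0-\int_0^t\alpha G^*$. Then $\theta^\eps(t)-\bar\theta(t)\to0$ in $L^2$ and, by tameness, in every weighted norm. So \eqref{eq:static} gives $G^*=G(\bar\theta)$, and $\bar\theta$ is a solution.

Any two solutions are tame by Lemma \ref{lem:apriori}(b). The same comparison with $f=0$ shows that they coincide.
\end{proof}

Letting $\eps'\to0$ in \eqref{eq:cauchy} and using \eqref{eq:static}, we get $\|G(\theta^\eps(t))-G(\bar\theta(t))\|_{L^q(E)}\le K\eps$, and likewise for the output and the loss. Marking the quantities of the Euler scheme with a tilde, we conclude that
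\begin{equation}\label{eq:euler}
\Big\|\max_{k\le n}|\tilde\theta(k)-\bar\theta(k\eps)|\Big\|_{L^q(E)}+\max_{k\le n}\Big(|\tilde z_\out(k,\zeta)-\bar z_\out(k\eps,\zeta)|+|\tilde\sL(k)-\bar\sL(k\eps)|\Big)\le K\eps .
\end{equation}
Since $\eps\le\beta$, it is enough to compare SGD with the Euler scheme on the label network.

\section{Ideal particles and SGD}\label{sec:ideal}

\subsection{The good event}
Let $\bar r$ be the function $r$ of the label network. Give the finite network the random size
\[
s_e=[\theta_e(0)]+\bar r(\xi_u)+\bar r(\xi_v),
\]
which is a function of $\xi_{[e]}$. Then $r_v\ge\bar r(\xi_v)$. By \eqref{eq:sizes} and Assumption \ref{as:init}, $\E\ee^{\lambda s_e}\le\ee^{K\lambda^2}$ for $\lambda\ge1$. So every moment of $\exp(s_e^{3/2})$ and of $\ee^{r_v}$ is bounded by a constant.

Let $\iota$ range over the nonconstant labels and the data points $\zeta_1,\dots,\zeta_n$. For a label, let $B_\iota$ be the set of edges $e$ such that $\xi_{[e]}$ contains it, and let $m_\iota$ be the measure of $B_\iota$. Thus $m_\iota=2/N_\ell$ for a neuron in $V_\ell$, and $m_\iota=1/(N_\ell N_{\ell+1})$ for an edge in $E_\ell$. For a data point put $m_\iota=\eps$. Then
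\begin{equation}\label{eq:masses}
\sum_\iota m_\iota^2\le T\eps+\sum_{\ell\in S}\frac4{N_\ell}+\sum_{\ell=1}^{L-1}\frac1{N_\ell N_{\ell+1}}\le K\sR^2,
\end{equation}
because $1/(N_\ell N_{\ell+1})\le\beta^2$.

Resampling $\iota$ changes $\Gamma$ by at most $Km_\iota$ in $L^q$. So \eqref{eq:ES} gives $\|\Gamma-\E\Gamma\|_{L^q}\le K\sqrt\beta$. Put $R_0=\E\Gamma+1\le K$, take $R_1$ from Lemma \ref{lem:energy} with $R=R_0$, and define
\[
\sG_k=\Big\{\Gamma\le R_0,\ \max_{j\le k}\|\eta(j)\|\le R_1\Big\},\qquad\sG=\sG_n .
\]
We assume that $\eps$ is below the thresholds $\eps_0$ for both networks. Otherwise Theorems \ref{thm:main} and \ref{thm:micro} hold trivially with $\sG=\emptyset$. Markov's inequality and Lemma \ref{lem:energy}, applied conditionally on the labels, give
\begin{equation}\label{eq:good}
\Prb(\sG^c)\le K\beta^q\qquad\text{for every }q.
\end{equation}
Permuting the neurons of a layer, together with the labels, preserves the law of the model and the events $\sG_k$. We refer to this as \emph{symmetry}.

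\subsection{The coupling}
For a neuron $v$ or an edge $e$ of the finite network, let $\tilde z_v,\tilde p_v,\tilde\theta_e,\tilde g_e$ and so on be the values of the Euler scheme at $\xi_v$ or $\xi_{[e]}$. They satisfy \eqref{eq:tame}, since $r_v\ge\bar r(\xi_v)$. For a quantity $U$ at step $k$, write
\[
\Delta U=\one_{\sG_k}(U-\tilde U).
\]

\begin{proposition}\label{prop:coupling}
For all $k\le n$, $\zeta$, $v$, $e$ and $q\geq2$, the variables $\Delta\theta_e$, $\Delta z_v$, $\Delta p_v$ and $\Delta g_e$ have $L^q$ norm at most $K\sqrt\beta$.
\end{proposition}

\begin{proof}
Fix a step $j$ and a data point $\zeta$. For $v\in V_{\ell+1}$ with $\ell\ge1$, the variables $\tilde\Sigma_{uv}$, $u\in V_\ell$, are i.i.d.\ given $\xi_v$, with mean $\tilde z_v$. For $v\in V_1$ we have $\A_v^-\tilde\Sigma=\tilde z_v$ exactly. The same holds for $\tilde\Pi$ and $\tilde p$ in the other direction. Put
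\[
f_v(j,\zeta)=|\A_v^-\tilde\Sigma-\tilde z_v|+|\A_v^+\tilde\Pi-\tilde p_v|,\qquad
f_e(j)=\Big|\eps\sum_{i<j}\alpha_i\big(\tilde g_e(i,\zeta_{i+1})-\tilde G_e(i)\big)\Big|,
\]
omitting the terms that are undefined at the input and the output. By \eqref{eq:burk}, $f_v(j,\zeta)$ and $\max_jf_e(j)$ have $L^{2q}$ norm at most $K\sqrt\beta$. This remains true for $\zeta=\zeta_{j+1}$, which is independent of the labels. By Cauchy--Schwarz, $\E\|f\|_{q,\nu'}^q\le K\beta^{q/2}$ for each $\nu'$.

Work on $\sG_k$, where SGD is $K$-tame up to step $k$. For $t\le k\eps$ and $j=\lfloor t/\eps\rfloor$, let $d(t)=|\theta(j)-\tilde\theta(j)|$. Let $a(t)$ and $b(t)$ be $|z-\tilde z|$ and $|p-\tilde p|$ at step $j$ and data point $\zeta_{j+1}$. We have
\begin{equation}\label{eq:weightdiff}
|\theta_e(j)-\tilde\theta_e(j)|\le C\eps\sum_{i<j}|g_e-\tilde g_e|(i,\zeta_{i+1})+f_e(j).
\end{equation}
So Lemma \ref{lem:lip} gives \eqref{eq:F}--\eqref{eq:D}, and Lemma \ref{lem:gronwall}(b) yields $\E\|\Delta\theta\|_{q,\nu}^q\le K\beta^{q/2}$. For fixed $\zeta$, Lemma \ref{lem:gronwall}(a) gives the same bound for $\Delta z$ and $\Delta p$, and Lemma \ref{lem:lip} gives it for $\Delta g$. By symmetry, bounds on expected layer averages are bounds for each neuron and edge.
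\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:micro}]
Multiply \eqref{eq:weightdiff} by $\one_\sG$, use $\sG\subset\sG_i$, and take the maximum over $j$. The point $\zeta_{i+1}$ is independent of the labels and of the earlier data. So Proposition \ref{prop:coupling} bounds each of the at most $T/\eps$ summands by $K\sqrt\beta$ in $L^q$. Now apply \eqref{eq:euler}.

In the bounded case $z,p,g$ are bounded, hence so are the displacements and the loss. By \eqref{eq:good}, the event $\sG^c$ contributes at most $K\beta$ in $L^q$.
\end{proof}

\section{The bias}\label{sec:bias}

For each step $k$ and data point $\zeta$, define
\[
\hat z_v=\E[\Delta z_v\mid\xi_v],\quad\hat p_v=\E[\Delta p_v\mid\xi_v],\quad
\hat\theta_e=\E[\Delta\theta_e\mid\xi_{[e]}],\quad\hat g_e=\E[\Delta g_e\mid\xi_{[e]}].
\]
By symmetry, each is the same function of the labels throughout a layer. We regard them as functions on the label network, where expectations over labels become integrals. In this section the weighted norms are those of the label network.

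\begin{lemma}[A neighbor's label has little effect]\label{lem:bessel}
For every edge $e=(u,v)$,
\[
\big\|\E[\Delta z_u\mid\xi_{[e]}]-\hat z_u\big\|_{L^2}+\big\|\E[\Delta p_v\mid\xi_{[e]}]-\hat p_v\big\|_{L^2}\le K\beta .
\]
\end{lemma}

\begin{proof}
Fix $u\in V_\ell$, and put $X_v=\E[\Delta z_u\mid\xi_u,\xi_v,\xi_{uv}]-\hat z_u$ for $v\in V_{\ell+1}$. If $\ell=L$, then $X_v=0$. Otherwise the $X_v$ are independent and centered given $\xi_u$, hence orthogonal. By symmetry they have the same norm, and $\E[\Delta z_u\cdot X_v]=\|X_v\|_{L^2}^2$. Bessel's inequality and Proposition \ref{prop:coupling} give
\[
N_{\ell+1}\|X_v\|_{L^2}^2\le\|\Delta z_u\|_{L^2}^2\le K\beta .
\]
As $1/N_{\ell+1}\le\beta$, this proves the first bound. For the second, fix $v$ and let $u$ vary. The difference vanishes when $u$ is the input.
\end{proof}

\begin{proposition}\label{prop:bias}
For all $k\le n$, $\zeta$ and $\nu$, we have $\|\hat z\|_{1,\nu}+\|\hat g\|_{1,\nu}\le K\sB$.
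\end{proposition}

\begin{proof}
For $\gamma=0$ this follows from Proposition \ref{prop:coupling}, so let $\gamma>0$. We write $O(\sB)$ for a variable whose $L^{3/2}$ norm is at most $K\sB$, uniformly in $k$ and $\zeta$. By H\"older's inequality, such a function on the label network has $\|\cdot\|_{1,\nu}$ norm at most $K\sB$ for each $\nu$.

\smallskip
\noindent\underline{Step 1: linearization.} Let $\Psi$ be one of $\Sigma,\Pi,g$, viewed as a function of $w=(z_u,\theta_e,p_v)$. On $\sG_k$, the first two bounds in \eqref{eq:tame} hold along the segment from $\tilde w$ to $w$. So Assumption \ref{as:act} gives
\[
|\Delta\Psi_e-D\Psi(\tilde w)\Delta w|\le K\tau_e^2\big(|\Delta w|^{1+\gamma}+|\Delta w|^2\big).
\]
The right side is $O(\sB)$ by Proposition \ref{prop:coupling}. The operator $D\Psi(\tilde w)$ is a function of $\xi_{[e]}$ with bounded moments of all orders. Conditioning on $\xi_{[e]}$ and using Lemma \ref{lem:bessel}, we obtain
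\begin{equation}\label{eq:linear}
\E[\Delta\Psi_e\mid\xi_{[e]}]=D\Psi(\tilde w)(\hat z_u,\hat\theta_e,\hat p_v)+O(\sB).
\end{equation}
By Assumption \ref{as:act}(1)--(2), the linear term is bounded by the corresponding right side in Lemma \ref{lem:lip}, taken on the label network with $a=|\hat z|$, $b=|\hat p|$ and $d=|\hat\theta|$. In the same way, $\hat p_\out=D^2\Lambda(\tilde z_\out,\zeta)\hat z_\out+O(\sB)$.

\smallskip
\noindent\underline{Step 2: neurons.} On the finite network,
\[
\Delta z_v=\A_v^-\Delta\Sigma+\one_{\sG_k}(\A_v^-\tilde\Sigma-\tilde z_v).
\]
By \eqref{eq:good}, deleting the last indicator costs $O(\sB)$, and the resulting term has mean zero given $\xi_v$. So $\hat z_v=\E[\Delta\Sigma_e\mid\xi_v]+O(\sB)$ for any edge $e$ entering $v$. This conditional expectation is the average $\A^-$ of \eqref{eq:linear} on the label network. The argument for $\hat p$ is the same. Thus $(|\hat z|,|\hat p|,|\hat\theta|)$ satisfies \eqref{eq:F} and \eqref{eq:B} on the label network, with $f=O(\sB)$.

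\smallskip
\noindent\underline{Step 3: weights.} We have
\[
\Delta\theta_e(k)=-\eps\sum_{j<k}\alpha_j\one_{\sG_k}\big(g_e(j,\zeta_{j+1})-\tilde G_e(j)\big).
\]
On $\sG_j$ the last factor is at most $Kr_ur_v$. By \eqref{eq:good}, replacing $\one_{\sG_k}$ with $\one_{\sG_j}$ in term $j$ costs $O(\sB)$ in total. After that we may integrate out $\zeta_{j+1}$, and we get
\[
\hat\theta_e(k)=-\eps\sum_{j<k}\alpha_j\int\hat g_e(j,\zeta)\,P(d\zeta)+O(\sB).
\]
Take $a=\int|\hat z|\,dP$, $b=\int|\hat p|\,dP$ and $d=|\hat\theta|$, all at step $\lfloor t/\eps\rfloor$. The last display and \eqref{eq:linear} for $\Psi=g$ give \eqref{eq:D} with $f=O(\sB)$. Proposition \ref{prop:coupling} supplies the integrability required in Lemma \ref{lem:gronwall}.

Part (b) of that lemma, with $q=1$, now gives $\|\hat\theta\|_{1,\nu}\le K\sB$ for every $\nu$. Part (a) gives the same bound for $\hat z$ and $\hat p$ at each $\zeta$, and \eqref{eq:linear} gives it for $\hat g$.
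\end{proof}

Call $z_\out(\theta(k),\zeta)$, $\sL_N(\theta(k))$ and $\sD(k)$ the \emph{observables}; $\sD$ was defined in the proof of Lemma \ref{lem:energy}. For an observable $U$, let $\tilde U$ be its deterministic value for the Euler scheme on the label network.

\begin{corollary}\label{cor:bias}
Every observable satisfies $|\E[\one_\sG(U-\tilde U)]|\le K\sB$.
\end{corollary}

\begin{proof}
Since $U$ is bounded on $\sG_k$, \eqref{eq:good} allows us to replace $\sG$ with $\sG_k$. For the output, the claim is then the bound on $\hat z_\out$. For the loss, use $\Delta\Lambda=\tilde p_\out\cdot\Delta z_\out+O(|\Delta z_\out|^2)$, where $\tilde p_\out$ is deterministic and bounded. For $\sD$, use
\[
\one_{\sG_k}\big(|G_e|^2-|\tilde G_e|^2\big)=2\tilde G_e\cdot\Delta G_e+|\Delta G_e|^2 .
\]
The first term on the right has mean at most $K\int\|\hat g\|_{1,1}\,dP\le K\sB$ in absolute value, and the second has mean at most $K\beta$. Finally, $\E[\one_{\sG_k^c}|\tilde G_e|^2]\le K\beta$.
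\end{proof}

\section{Fluctuations and loss approximation}\label{sec:fluct}

\begin{proposition}\label{prop:fluct}
Every observable satisfies $\|\one_\sG(U-\tilde U)\|_{L^q}\le K\sR$.
\end{proposition}

\begin{proof}
We smooth the indicator so that \eqref{eq:ES} applies. Put
\[
Z=\max\Big(\frac\Gamma{R_0},\ \max_{j\le n}\frac{\|\eta(j)\|^2}{R_1^2}\Big),\qquad F=\min\big(1,(2-Z)_+\big)\,(U-\tilde U).
\]
By Lemma \ref{lem:apriori}, $|F|\le K$. Also $F=U-\tilde U$ on $\sG=\{Z\le1\}$, so $|\E F|\le K\sB$ by Corollary \ref{cor:bias} and \eqref{eq:good}. In view of \eqref{eq:ES} and \eqref{eq:masses}, it remains to prove that $\|F-F^\iota\|_{L^q}\le Km_\iota$.

Mark the resampled system with primes. We compare the two systems using the common size $s^*=\max(s,s')$, with associated $r^*,\tau^*,\Gamma^*$. If $\iota$ is a data point, put $I=\eps$. If it is a label, put
\[
I=\int_{B_\iota}\Big(\exp\big((s_e^*)^{3/2}\big)+\tau^*_e\,\ee^{\nu'(r_u^*+r_v^*)}\Big),
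\]
where the constant $\nu'$ is fixed below. By Minkowski's inequality, $\|I\|_{L^q}\le Km_\iota$. We claim that $|F-F'|\le KI$.

Since $F$ is bounded, we may assume $I\le c$ for a small constant $c\le1$. We may also assume $Z\le2$: the two systems play symmetric roles, and $F=F'=0$ if both $Z$ and $Z'$ exceed $2$. Then $|\Gamma-\Gamma'|\le I$ and $\Gamma^*\le\Gamma+I\le3R_0$. Let $k_*$ be the first $j$ with $\|\eta'(j)\|^2>3R_1^2$, or $n$ if there is no such $j\le n$. By Lemma \ref{lem:apriori}(b), both trajectories are $K$-tame up to step $k_*$.

Let $a,b$ be the absolute differences of $z,p$ at step $j$, both systems being evaluated at $\zeta_{j+1}$. If $\iota$ is a label, take
\[
d=|\eta-\eta'|+\tau^*\one_{B_\iota},\qquad f_e=\tau_e^*\one_{B_\iota}(e).
\]
If $\iota$ is a data point, take $d=|\eta-\eta'|$ and $f_e=K\eps r_u^*r_v^*$, which accounts for the one step where the data differ. In both cases \eqref{eq:F}--\eqref{eq:D} hold with $f_v=0$. Let $\nu\ge1$ be large enough for the uses of \eqref{eq:static} below, and take $\nu'$ from Lemma \ref{lem:gronwall}(b) with $q=1$. Then $\|d\|_{1,\nu}\le KI$ up to step $k_*$. By tameness,
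\[
\big|\|\eta(j)\|^2-\|\eta'(j)\|^2\big|\le K\|d\|_{1,1}\le KI,\qquad j\le k_*.
\]
For small $c$ this gives $\|\eta'(k_*)\|^2\le3R_1^2$. So $k_*=n$, and $|Z-Z'|\le KI$.

By \eqref{eq:static} we also have $|U-U'|\le K\|d\|_{1,\nu}\le KI$. For $U=\sD(k)$, this uses $|\sD-\sD'|\le K\|G-G'\|_{1,1}$. Both $U$ and $U'$ are bounded, so the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The probability bound is \eqref{eq:good}. The bound \eqref{eq:weak} and both statements about the output follow from Corollary \ref{cor:bias}, Proposition \ref{prop:fluct} and \eqref{eq:euler}.

For \eqref{eq:strong}, apply \eqref{eq:energy} to SGD and to the Euler scheme, and subtract. On $\sG$ this gives
\[
\max_{k\le n}|\sL_N(\theta(k))-\tilde\sL(k)|\le|\sL_N(\theta(0))-\tilde\sL(0)|+\eps\sum_{j<n}|\sD(j)-\tilde\sD(j)|+\max_{k\le n}|\sM_k|+K\eps .
\]
After multiplication by $\one_\sG$, the first two terms have $L^q$ norm at most $K\sR$, by Proposition \ref{prop:fluct}. The third has norm at most $K\sqrt\eps$, by \eqref{eq:burk} applied conditionally on the labels. Now use \eqref{eq:euler}. In the bounded case the loss and the output are bounded, so \eqref{eq:good} removes the indicator.
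\end{proof}

\section{Optimality of the rates and of the hypotheses}\label{sec:lower}

We say that a layer \emph{passes} if $\sigma^{(\ell)}(z,\theta)=z$. Unless stated otherwise, layers before those described have $\sigma^{(\ell)}=0$, layers after them pass, and schedules vanish. In each example the neuron values and the weights stay in a fixed ball, both for SGD and in the limit. Multiplying the activations and the loss by a smooth cutoff outside that ball puts the smooth examples in the bounded case. The constant $c_0$ is chosen so that $\Lambda\ge0$.

We use Khintchine's inequality: a weighted sum $X$ of independent uniform signs satisfies $\E|X|\ge(\operatorname{Var}X/3)^{1/2}$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Each rate is a sum of $L+1$ terms, so it is enough to attain each term.

\smallskip
\noindent\underline{Step 1: fluctuations.} Let $\ell\in S$. Let the labels in $V_\ell$ be uniform signs, and take $\theta_{uv}(0)=\xi_u$ on $E_\ell$, $\sigma^{(\ell)}(z,\theta)=\theta$ and $\alpha_\ell=1$. Let $\Lambda=c_0-yz$, with $Y$ uniform on $\{0,2\}$. Then $\bar\sL(t)=c_0-t$, and
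\[
\bar\sL(n\eps)-\sL_N(\theta(n))=\frac1{N_\ell}\sum_{u\in V_\ell}\xi_u+\eps\sum_{k=1}^n(Y_k-1).
\]
The expected absolute value is at least $c(N_\ell^{-1/2}+\sqrt\eps)$.

\smallskip
\noindent\underline{Step 2: bias.} Let $\ell\in[1:L]$. Take $\sigma^{(\ell-1)}(z,\theta)=\theta$ with zero initial weights. Take $\sigma^{(\ell)}(z,\theta)=(\theta,z)$, with independent uniform signs as initial weights. For $v\in V_{\ell+1}$ we then have $z_v=(w_v,m)$, where $w_v$ is the mean of the weights entering $v$ and $m$ is the mean of the weights on $E_{\ell-1}$.

Put $\varphi(w)=w|w|^{1+\gamma}/(2+\gamma)$, which locally has the regularity required by Assumption \ref{as:act}. If $\ell<L$, take
\[
\sigma^{(\ell+1)}((w,m),\theta)=\big(\varphi(w)+m(1+w),\,w\big),\qquad\Lambda=c_0-z_1-yz_2 .
\]
If $\ell=L$, take the composition of these two maps as $\Lambda$. Let $Y$ be a uniform sign.

The schedules $\alpha_\ell$ and $\alpha_{\ell-1}$ are tent functions with slopes $\pm1$ and corners in $\eps\mathbb Z$. Their supports have length at least $1/4$ and lie in $[0,1/2]$ and $[1/2,1]$ respectively. Their integrals belong to $[1/64,1/16]$ and equal their Riemann sums. Put $J=\int\alpha_{\ell-1}$.

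Up to time $1/2$ we have $m=0$ and
\begin{equation}\label{eq:example}
w_v(k+1)=w_v(k)+\eps\alpha_\ell(k\eps)\big(|w_v(k)|^{1+\gamma}+Y_{k+1}\big).
\end{equation}
By induction, $|w_v|\le2$. After time $1/2$ the $w_v$ are fixed, and $m$ moves to $J(1+\A w)$, where $\A$ is the average over $V_{\ell+1}$. So the final loss is
\[
\sL_N(\theta(n))=c_0-\A\varphi(w)-J(1+\A w)^2 .
\]
In the limit $w\equiv0$, so $\bar\sL(n\eps)=c_0-J$.

The variable $X_k=w_v(0)+\eps\sum_{j<k}\alpha_\ell(j\eps)Y_{j+1}$ is symmetric, and $w_v(k)\ge X_k$. Since $\varphi$ is odd and increasing, $\E\varphi(w_v(n))\ge0$. Therefore
\[
\bar\sL(n\eps)-\E\sL_N(\theta(n))\ge2J\,\E w_v(n)\ge2J\eps\sum_{k<n}\alpha_\ell(k\eps)\,\E(X_k)_+^{1+\gamma}.
\]
Past the peak of $\alpha_\ell$ we have $\operatorname{Var}X_k\ge c(N_\ell^{-1}+\eps)$. By the inequalities of Jensen and Khintchine, the right side is at least $c(N_\ell^{-1}+\eps)^{(1+\gamma)/2}$. This proves the bound for $\sB$ and, together with Step 1, the bound for $\sR$.

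\smallskip
\noindent\underline{Step 3: weights.} Repeat Step 2 with $\varphi(w)=w^2/2$ and $\alpha_{\ell-1}=0$. Then \eqref{eq:example} holds with $w_v(k)$ in place of $|w_v(k)|^{1+\gamma}$, and the ideal particles do not move. For an edge $e$ entering $v\in V_{\ell+1}$, the displacement $\theta_e(n)-\theta_e(0)=w_v(n)-w_v(0)$ is a weighted sum of independent signs. Its variance is at least $c(N_\ell^{-1}+\eps)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:relu}]
Take $\sigma^{(0)}=\theta$, with independent uniform signs as initial weights and $\alpha_0=1$. Let $\sigma^{(2)}(z,\theta)=\phi(z)$, let all other layers pass, and let $\Lambda=\frac12(1-z)^2$. The output is $\phi(m_k)$, where the mean $m_k$ of the first-layer weights satisfies
\[
m_{k+1}=m_k+\eps(1-\phi(m_k))\phi'(m_k).
\]
With probability $1/2$ we have $m_0<0$. Then nothing moves, and the loss is $1/2$.

Otherwise $\eps\le m_0\le1$. The sequence is then nondecreasing. It stays in $[\eps,1]$, because the increment is at most $4\eps(1-m_k)$. Suppose that $m_k\le1/2$ for all $k\le n$.

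If $\delta<1$, then $m_{k+1}\ge m_k(1+x_k)$ with $x_k=\eps m_k^{\delta-1}/2\le1$. Since $(1+x)^{1-\delta}\ge1+(1-\delta)x/2$ on $[0,1]$, each step increases $m_k^{1-\delta}$ by at least $(1-\delta)\eps/4$. This gives $m_n>1$. If $\delta=1$, then $m_n\ge\eps(1+\eps)^n\ge1$. Both conclusions contradict our supposition.

So $m_n>1/2$, and the loss is at most $\frac12(1-\frac14)^2=9/32$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For fixed depth and time horizon, Theorems \ref{thm:main}--\ref{thm:lower} settle the worst-case order of the mean-field error in all the widths and in the step size. They need neither frozen layers nor bounded activations.

Several questions remain. We have not optimized the dependence of $K$ on $L$ and $T$. Proposition \ref{prop:relu} excludes a general bound that is uniform in time, but such a bound may hold when the limiting loss decays quickly, as Glasgow and Bruna \cite{GB} prove for shallow networks. We prove no positive result for ReLU. Our counterexample starts at the kink, and it would be useful to find conditions on the data and the initialization that keep training away from such points. Finally, we use the learning rates that put all layers on the same time scale. The separation of time scales under a single learning rate, pointed out in \cite{AOY}, is not addressed here.

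\appendix

\section{The Gr\"onwall inequality on a network}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:gronwall}]
In an average around $v$, let $v'$ denote the other endpoint of the edge. For $h\ge0$ on $V$ and $\mu\ge0$, define
\[
(\sT_\mu h)_v=\A_v\big\{s_e\,\ee^{\mu(r_v+r_{v'})}h_{v'}\big\}.
\]
Minkowski's integral inequality, followed by Cauchy--Schwarz and \eqref{eq:sizes}, gives for all $q\geq1$ and $\nu\geq0$
\begin{equation}\label{eq:smoothing}
\|\sT_\mu h\|_{q,\nu}\le K\int_V\ee^{\mu r_{v'}}h_{v'}\Big(\A_{v'}\big\{s_e^q\,\ee^{q(\mu+\nu)r_v}\big\}\Big)^{1/q}dv'\le K\|h\|_{1,\mu+1}.
\end{equation}
The weight on the right does not depend on $\nu$, and this is what closes the estimates. From now on, put $h=a+b$ and $Q_v=\A_v\{r_{v'}d_e\}$.

\smallskip
\noindent\underline{Step 1: a fixed time.} Since $\tau_e\le s_e\ee^{r_u+r_v}$, inequalities \eqref{eq:F} and \eqref{eq:B} imply
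\begin{equation}\label{eq:pointwise}
h_v\le Kr_v\big(Q_v+f_v+(\sT_1h)_v\big).
\end{equation}
Let $\nu\ge2$ and $X=\|Q\|_{q,\nu+1}+\|f\|_{q,\nu+1}$. The same two inequalities and \eqref{eq:smoothing} give
\begin{align*}
\|a\one_{V_{\ell+1}}\|_{q,\nu+1}&\le K\big(X+\|a\one_{V_\ell}\|_{1,2}\big),\\
\|b\one_{V_\ell}\|_{q,\nu}&\le K\big(X+\|a\|_{q,\nu+1}+\|b\one_{V_{\ell+1}}\|_{1,2}\big).
\end{align*}
Induction, forwards for $a$ and backwards for $b$, yields
\begin{equation}\label{eq:layers}
\|h\|_{q,\nu}\le K\big(\|Q\|_{q,\nu+1}+\|f\|_{q,\nu+1}\big).
\end{equation}
By Jensen's inequality, $\|Q\|_{q,\nu+1}\le K\|d\|_{q,\nu+1}$. This proves (a).

\smallskip
\noindent\underline{Step 2: one edge.} Let $K_0$ be the constant in \eqref{eq:D}, and put $\mu=K_0T+2$. The scalar Gr\"onwall lemma gives
\begin{equation}\label{eq:edge}
d_e(t)\le f_e(t)+K_0\int_0^t\ee^{K_0r_v(t-t')}\big(r_ub_v+r_va_u+r_vf_e\big)(t')\,dt'.
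\end{equation}

\smallskip
\noindent\underline{Step 3: one neuron.} Put $F_v(t)=\A_v\{\ee^{\mu(r_v+r_{v'})}(f_e(t)+\int_0^tf_e)\}$. Multiply \eqref{eq:edge} by $r_{v'}$ and average around a neuron $v$. The terms with $f_e$ contribute at most $KF_v(t)$.

On edges entering $v$, the rest of the integrand is $\ee^{K_0r_v(t-t')}(r_{v'}^2b_v+r_vr_{v'}a_{v'})$. On edges leaving $v$, it is $\ee^{K_0r_{v'}(t-t')}(r_vr_{v'}b_{v'}+r_{v'}^2a_v)$. By \eqref{eq:sizes}, both averages are at most $K\ee^{K_0r_v(t-t')}(h+\sT_\mu h)_v$. Inserting \eqref{eq:pointwise}, we obtain
\[
Q_v(t)\le KF_v(t)+K_1r_v\int_0^t\ee^{K_0r_v(t-t')}\big(Q+f+\sT_\mu h\big)_v(t')\,dt',
\]
where $K_1$ does not depend on $q$ or $\nu$. Apply Gr\"onwall's lemma to $\ee^{-K_0r_vt}Q_v(t)$. With $\mu'=(K_0+K_1)T+1$, this gives
\[
Q_v(t)\le K\ee^{\mu'r_v}\Big(F_v(t)+\int_0^t\big(F+f+\sT_\mu h\big)_v(t')\,dt'\Big).
\]

\smallskip
\noindent\underline{Step 4: the whole network.} We may assume $\nu\ge\mu+1$. Put $\nu'=\nu+1+\mu+\mu'$ and $\Phi(t)=\|f(t)\|_{q,\nu'}+\int_0^t\|f\|_{q,\nu'}$. Take the $\|\cdot\|_{q,\nu+1}$ norm of the last display, and use \eqref{eq:smoothing} and then \eqref{eq:layers}:
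\[
\|Q(t)\|_{q,\nu+1}\le K\Phi(t)+K\int_0^t\|h\|_{1,\mu+1}\,dt'\le K\Phi(t)+K\int_0^t\|Q\|_{q,\nu+1}\,dt'.
\]
These norms are bounded in time, by the hypothesis on $d$, and $\int_0^t\Phi\le(1+T)\Phi(t)$. So Gr\"onwall's lemma gives $\|Q(t)\|_{q,\nu+1}\le K\Phi(t)$, and \eqref{eq:layers} gives $\|h(t)\|_{q,\nu}\le K\Phi(t)$.

Finally, the endpoints of an edge are independent under the measure on $E_\ell$, so \eqref{eq:edge} implies
\[
\|d(t)\|_{q,\nu}\le K\Phi(t)+K\int_0^t\|h\|_{q,\nu+\mu}\,dt'.
\]
Applying the bound on $h$ with $\nu+\mu$ in place of $\nu$, and enlarging $\nu'$ accordingly, proves (b).
\end{proof}

\end{document}
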